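\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Scattering to a stationary solution outside a ball]{A short proof of scattering to a stationary solution for the superquintic radial wave equation outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts and Yang showed that a global radial solution of the focusing superquintic wave equation outside a ball of $\R^3$, with Dirichlet boundary condition, decouples into a stationary solution and a linear wave. We give a short, self-contained proof of their theorem. A convexity argument yields a pointwise bound valid for all times, and the decomposition follows by integration along characteristics.
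\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\{x\in\R^3:|x|>1\}$ and $m>2$. This article is about the long-time behaviour of real-valued radial solutions of
\begin{equation}
\label{NLW}
\begin{cases}
(\partial_t^2-\Delta)u=|u|^{2m}u,\quad x\in\Omega,\\
(u,\partial_tu)_{\restriction t=0}=(u_0,u_1)\in\HHH,\quad u_{\restriction\partial\Omega}=0.
\end{cases}
\end{equation}
Here $\HHH$ consists of the radial elements of $\dot H^1_0(\Omega)\times L^2(\Omega)$, and $\dot H^1_0(\Omega)$ is the completion of $C_c^\infty(\Omega)$ for the norm $\|\nabla\cdot\|_{L^2}$. A \emph{solution} on an interval $I$ is a distributional solution such that $\vec u=(u,\partial_tu)\in C^0(I,\HHH)$. The corresponding linear problem is
\begin{equation}
\label{LW}
(\partial_t^2-\Delta)u_L=0,\quad \vec u_L(0)\in\HHH,\quad u_{L\restriction\partial\Omega}=0.
\end{equation}

The conserved energy of \eqref{NLW} is not coercive, and some solutions blow up in finite time. Bizo\'n and Maliborski \cite{BM} investigated the threshold for blow-up by analytical and numerical methods. For integer $m$, Duyckaerts and Yang \cite{DY} found all the radial stationary solutions, which form a countable family, and determined the asymptotics of every global solution. They later constructed the center-stable manifolds of the stationary solutions \cite{DY2}. Our purpose is to give a simpler proof of the main theorem of \cite{DY}, which we obtain for every real $m>2$.

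\begin{theorem}
\label{T:main}
Let $m>2$ and let $u$ be a solution of \eqref{NLW} on $[0,\infty)$. There are a radial stationary solution $Q\in\dot H^1_0(\Omega)$ of \eqref{NLW} and a solution $u_L$ of \eqref{LW} such that
$$\lim_{t\to+\infty}\big\|\vec u(t)-\vec u_L(t)-(Q,0)\big\|_{\HHH}=0.$$
For a solution on $(-\infty,0]$, the analogous conclusion holds as $t\to-\infty$.
\end{theorem}

No bound on $\|\vec u(t)\|_{\HHH}$ is assumed, and the case $Q=0$ is allowed.

The proof in \cite{DY}, the only earlier one that we know of, adapts the channels of energy method of Duyckaerts, Kenig and Merle \cite{DKM}. It starts from a bound on $\vec u$ along one sequence of times. To exploit this bound it uses Strichartz estimates, a perturbation theory outside wave cones, a profile decomposition, a rigidity theorem based on exterior energy estimates, and the classification of stationary solutions.

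We need none of these tools, because we begin by proving that
\begin{equation}
\label{intro_bound}
|u(t,x)|\le C|x|^{-1/2}\quad\text{for all }t\ge0,\ x\in\Omega.
\end{equation}
For this we apply Levine's convexity argument \cite{Levine} to the $L^2$ distance between the solution and a copy of its own profile at a time $s$, moved far away from the obstacle. The resulting estimate is uniform in $s$, and shows that the norm of $\vec u$ can be large only during short intervals of time. Given \eqref{intro_bound}, the nonlinear term in the equation for $|x|u$ is dominated by a fixed integrable function of $|x|$. The radiation term is then given by an explicit integral, and compactness of the remainder follows from dominated convergence. The limit points are stationary by Gr\"onwall's lemma, and they coincide up to sign by the Pohozaev identity.

Several of these ideas have antecedents. Levine's argument gives the bound along a sequence of times in \cite{DKM,DY}, and Cazenave \cite{Cazenave} used convexity to bound global solutions of Klein--Gordon equations for all times. Komech \cite{Komech} proved local convergence to stationary states for one-dimensional wave equations with a confining nonlinearity of compact support in space. As in his work, we take limits of time translates and treat the space variable as the evolution variable. Proposition \ref{P:rigidity} below is an elementary substitute for the rigidity theorems on nonradiative solutions of \cite{DKM,DY}; see also \cite{CDKM,Shen}. For the corotational Skyrme model, Jeong \cite{Jeong} recently proved compactness of the solution minus its radiation without a profile decomposition, using a coercive energy bound and channels of energy. The use of radiation profiles, and our final argument by energy conservation and continuity in time, follow \cite{DY}. We have not seen the above choice of convexity functional elsewhere. No result of these works is used in the proof.

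Section \ref{S:prelim} reduces \eqref{NLW} to a transport equation on the line and records the Pohozaev identity. Theorem \ref{T:main} is proved in Section \ref{S:class}.

\subsection*{Notations}
For $y\in\R$ we set $\jb{y}=1+|y|$. The symbol $\|\cdot\|$ without subscript is the norm of $L^2(0,\infty)$. The constants $C$, and those implicit in $\lesssim$, may depend on $m$ and on the solution under consideration, but never on the time or space variables.

\section{Preliminaries}
\label{S:prelim}

\subsection{Reduction to an equation on the line}
Let $\XXX$ be the Hilbert space of pairs $(g_0,g_1)$ of odd functions on $\R$, with $g_0$ locally absolutely continuous, such that
$$\|(g_0,g_1)\|_{\XXX}^2=\|g_0'\|^2+\|g_1\|^2<\infty.$$
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{Sobolev}
|g_0(y)|\le |y|^{1/2}\|g_0'\|.
\end{equation}
To a radial function $u(t,r)$ on $\Omega$ we associate the odd function of $y\in\R$ given by
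$$v(t,y)=(1+y)\,u(t,1+y),\quad y\ge0.$$
For $\phi\in C_c^\infty((1,\infty))$ one has $\int(\partial_r(r\phi))^2dr=\int(\partial_r\phi)^2r^2dr$. By density, this change of unknown is an isomorphism from $\HHH$ onto $\XXX$, which divides the norm by $\sqrt{4\pi}$. It transforms \eqref{LW} into the free wave equation on $\R$, and \eqref{NLW} into
\begin{equation}
\label{1D}
\partial_t^2v-\partial_y^2v=f(y,v),\qquad f(y,a)=\jb{y}^{-2m}|a|^{2m}a.
\end{equation}
The equation holds across $y=0$. Indeed, even test functions contribute nothing to its weak formulation, and odd ones are $H^1$ limits of test functions supported in $\{y\ne0\}$.

If $|a|,|b|\le A\jb{y}^{1/2}$, then, with constants depending only on $m$ and $A$,
\begin{equation}
\label{f_bounds}
|f(y,a)|\lesssim\jb{y}^{\frac12-m},\qquad |f(y,a)-f(y,b)|\lesssim\jb{y}^{-m}|a-b|.
\end{equation}
We denote the potential term and the energy by
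$$P(g)=\int_0^\infty\jb{y}^{-2m}|g|^{2m+2}\,dy,\qquad \EEE(g_0,g_1)=\frac12\|(g_0,g_1)\|_{\XXX}^2-\frac{P(g_0)}{2m+2}.$$

Let $v$ be a solution of \eqref{1D} with $\vec v\in C^0([0,\infty),\XXX)$, and set
$$F(t,y)=f(y,v(t,y)),\qquad N(t)=\|\vec v(t)\|_{\XXX}^2,\qquad w=\partial_yv-\partial_tv.$$
By \eqref{Sobolev} and \eqref{f_bounds}, $F\in C^0([0,\infty),L^2(\R))$. Since $\partial_yv$ is even and $\partial_tv$ is odd,
\begin{equation}
\label{parity}
\begin{gathered}
w(t,-y)=(\partial_y+\partial_t)v(t,y),\\
v(t,y)=\frac12\int_{-y}^yw(t,\eta)\,d\eta,\qquad \|w(t)\|_{L^2(\R)}^2=2N(t).
\end{gathered}
\end{equation}
Equation \eqref{1D} reads $(\partial_t+\partial_y)w=-F$. Thus for all $0\le s\le t$ and almost all $y\in\R$,
\begin{equation}
\label{transport}
w(t,y)=w(s,y-t+s)-\int_s^tF(\tau,y-t+\tau)\,d\tau.
\end{equation}
In particular $t\mapsto w(t,\cdot+t)$ is $C^1$ with values in $L^2(\R)$, and, $F$ being odd in $y$,
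$$N'=-\int_{\R}Fw\,dy=2\int_0^\infty F\,\partial_tv\,dy=\frac1{m+1}\frac{d}{dt}P(v).$$
Hence $E_0=\EEE(\vec v(t))$ is constant. We will use this in the form
\begin{equation}
\label{energy}
P(v(t))=(m+1)\big(N(t)-2E_0\big).
\end{equation}

\subsection{Stationary solutions}
The only property of stationary solutions that we need is that the energy determines them up to sign.

\begin{lemma}
\label{L:Pohozaev}
Let $(q,0)\in\XXX$ with $-q''=f(y,q)$. Then
\begin{equation}
\label{Pohozaev}
q'(0)^2=\frac{2(m-2)}{m}\,\EEE(q,0).
\end{equation}
Consequently, two such solutions with the same energy are equal or opposite.
\end{lemma}

\begin{proof}
By \eqref{Sobolev} and \eqref{f_bounds}, $|q|\lesssim\jb{y}^{1/2}$ and $|q''|\lesssim\jb{y}^{\frac12-m}$. Since $q'\in L^2$, we get $|q'|\lesssim\jb{y}^{\frac32-m}$. As $m>2$, there are no boundary terms at infinity in the two integrations below.

Multiplying the equation by $q$ and integrating gives $\|q'\|^2=P(q)$, so that $\EEE(q,0)=\frac{m}{2m+2}P(q)$. Next, for $y>0$,
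$$\frac{d}{dy}\left(\jb{y}\,q'^2+\frac{\jb{y}^{1-2m}|q|^{2m+2}}{m+1}\right)=q'^2-\frac{2m-1}{m+1}\jb{y}^{-2m}|q|^{2m+2}.$$
Integrating over $(0,\infty)$ gives $q'(0)^2=\frac{m-2}{m+1}P(q)$, and \eqref{Pohozaev} follows. The last assertion follows from $q(0)=0$, the oddness of $f(y,\cdot)$, and uniqueness for ordinary differential equations.
\end{proof}

\section{Classification of global solutions}
\label{S:class}

\subsection{Rigidity}
The identities \eqref{nonradiative} below express that no energy comes from infinity or escapes to infinity.

\begin{proposition}
\label{P:rigidity}
Let $V$ be a continuous function on $\R\times[0,\infty)$ with $|V(t,y)|\lesssim\jb{y}^{1/2}$. Assume that for both signs, in the sense of distributions on $\R\times(0,\infty)$,
\begin{equation}
\label{nonradiative}
(\partial_y\mp\partial_t)V(t,y)=\int_y^\infty f\big(\eta,V(t\pm(\eta-y),\eta)\big)\,d\eta.
\end{equation}
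Then $V$ does not depend on $t$.
\end{proposition}

\begin{proof}
By \eqref{f_bounds}, the right-hand sides of \eqref{nonradiative} are continuous and bounded. So $V$ is $C^1$, and $M(y)=\sup_{t}|\partial_tV(t,y)|$ is bounded and lower semicontinuous. We subtract the two identities and use \eqref{f_bounds} together with
$$\big|V(t+\eta-y,\eta)-V(t-\eta+y,\eta)\big|\le2(\eta-y)M(\eta).$$
This gives
$$M(y)\le C\int_y^\infty\jb{\eta}^{1-m}M(\eta)\,d\eta=:\Phi(y).$$
Thus $\Phi(y)\exp\big(C\int_0^y\jb{\eta}^{1-m}d\eta\big)$ is nonnegative and nondecreasing. Since $m>2$, it tends to $0$ as $y\to\infty$. Therefore $\Phi=0$, and $M=0$.
\end{proof}

\subsection{A pointwise bound for all times}
From now on, $v$ is a solution of \eqref{1D} with $\vec v\in C^0([0,\infty),\XXX)$, and $F$, $N$, $w$, $E_0$ are as in Section \ref{S:prelim}.

\begin{proposition}
\label{P:bound}
One has $\liminf_{t\to+\infty}N(t)<\infty$, and
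\begin{equation}
\label{bound}
\forall t\ge0,\ \forall y\in\R,\quad |v(t,y)|\lesssim\jb{y}^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $K=\max\big(N(0),\,48|E_0|+8\big)$. In the first two steps we find a constant $C_0$ such that
\begin{equation}
\label{average}
0\le s\le t\ \text{ and }\ N(s)\le K\quad\Longrightarrow\quad \int_s^tN(\tau)\,d\tau\le\frac56K(t-s)+C_0.
\end{equation}

\emph{Step 1: a convexity inequality.}
Assume $N(s)\le K$. For $R>0$, define $g$ on $[0,\infty)$ by
$$g(y)=0\ \text{ if }y\le R,\qquad g(y)=v(s,y-R)\ \text{ if }y\ge R.$$
Then
$$\|g'\|^2\le K,\qquad \|v(s)-g\|\le R\sqrt K,\qquad P(g)\le\frac{K^{m+1}}{m-2}R^{2-m}.$$
The second bound is the usual estimate for a translation, applied to $v(s)$ extended by $0$ to $y<0$. The third follows from \eqref{Sobolev}. By Young's inequality,
$$\int_0^\infty|F(t)g|\,dy\le\frac{m-2}{m+1}P(v(t))+C_mP(g),$$
where $C_m$ depends only on $m$. We fix $R$, depending only on $m$ and $K$, so large that $C_mP(g)\le1$.

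The function $v(t)-g=v(s)-g+\int_s^t\partial_tv\,d\tau$ is $C^1$ in time with values in $L^2(0,\infty)$, and continuous with values in $H^1_0(0,\infty)$. By \eqref{1D}, $\partial_t^2v$ is continuous with values in $H^{-1}(0,\infty)$. Hence
$$z(t)=\big(1+\|v(t)-g\|^2\big)^{1/2}$$
is $C^2$ on $[s,\infty)$, and
\begin{align*}
\frac12(z^2)''&=\|\partial_tv\|^2-\|\partial_yv\|^2+\int_0^\infty g'\,\partial_yv\,dy+P(v)-\int_0^\infty Fg\,dy\\
&\ge\|\partial_tv\|^2-\frac32\|\partial_yv\|^2-\frac K2+\frac3{m+1}P(v)-1.
\end{align*}
By \eqref{energy}, $\frac3{m+1}P(v)=3N-6E_0$. Since $12E_0+2\le K/4$, we obtain
\begin{equation}
\label{convexity}
(z^2)''\ge8\|\partial_tv\|^2+3\|\partial_yv\|^2-\frac54K.
\end{equation}

\emph{Step 2: proof of \eqref{average}.}
Let $b=\sqrt{5K/8}$. By the Cauchy--Schwarz inequality, $|z'|\le\|\partial_tv\|$, so \eqref{convexity} implies
$$zz''\ge3z'^2-b^2.$$
Suppose that $z'(t_0)>b$ for some $t_0\ge s$. As $z''>0$ whenever $z'>b$, we have $z'>b$ on all of $[t_0,\infty)$, and thus $zz''\ge2z'^2$ there. This means that $1/z$ is concave on $[t_0,\infty)$, which is impossible for a positive function with negative derivative.

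Hence $z'\le b$ on $[s,\infty)$, and for $t\ge s$,
$$(z^2)'(t)\le2b\big(z(s)+b(t-s)\big)\le2\sqrt K\,z(s)+\frac54K(t-s).$$
Also $(z^2)'(s)\ge-2\sqrt K\,z(s)$. Integrating \eqref{convexity} from $s$ to $t$, we find
$$3\int_s^tN(\tau)\,d\tau\le\frac52K(t-s)+4\sqrt K\,z(s).$$
Since $z(s)^2\le1+R^2K$, this is \eqref{average}, with $C_0$ depending only on $m$ and $K$.

\emph{Step 3: conclusion.}
Let $t\ge0$, and let $s$ be the largest time in $[0,t]$ with $N(s)\le K$. Then $N>K$ on $(s,t]$, and \eqref{average} gives
\begin{equation}
\label{excursion}
K(t-s)\le\int_s^tN(\tau)\,d\tau\le6C_0.
\end{equation}
In particular $s\to+\infty$ as $t\to+\infty$, so $\liminf N\le K$.

Next, $|F|\le\jb{y}^{-2m}(1+|v|^{2m+2})$. By \eqref{energy} and \eqref{excursion},
$$\int_s^t\!\int_0^\infty|F|\,dy\,d\tau\le\int_s^t\big(1+P(v(\tau))\big)\,d\tau\le C.$$
Using \eqref{parity}, \eqref{transport} and the Cauchy--Schwarz inequality, we conclude that for $y\ge0$,
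$$|v(t,y)|\le\frac12\int_{-y}^y|w(s,\eta-t+s)|\,d\eta+\frac12\int_s^t\!\int_{\R}|F|\,d\eta\,d\tau\le\sqrt{Ky}+C.\qedhere$$
\end{proof}

\subsection{The radiation term}
By \eqref{bound} and \eqref{f_bounds},
\begin{equation}
\label{F_bound}
\forall t\ge0,\ \forall y\in\R,\quad|F(t,y)|\lesssim\jb{y}^{\frac12-m}.
\end{equation}
The right-hand side is integrable on $\R$, so we can define
$$G(\eta)=w(0,\eta)-\int_0^\infty F(\tau,\eta+\tau)\,d\tau,\qquad v_L(t,y)=\frac12\int_{-y}^yG(\eta-t)\,d\eta.$$

\begin{proposition}
\label{P:radiation}
One has $G\in L^2(\R)$, and $v_L$ is a free wave with $\vec v_L\in C^0(\R,\XXX)$ and $\|\vec v_L(t)\|_{\XXX}^2=\frac12\|G\|_{L^2(\R)}^2$. As $t\to+\infty$, $v_L(t)\to0$ pointwise and $\vec v_L(t)\rightharpoonup0$ weakly in $\XXX$.

Furthermore, there is $e\in L^2(\R)\cap L^\infty(\R)$ such that $h=v-v_L$ satisfies, for all $t\ge0$ and almost all $y>0$,
\begin{align}
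\label{outgoing}
(\partial_y-\partial_t)h(t,y)&=\int_y^\infty F(t+\eta-y,\eta)\,d\eta,\\
\label{incoming}
(\partial_y+\partial_t)h(t,y)&=\int_y^{y+t}F(t-\eta+y,\eta)\,d\eta+e(y+t).
\end{align}
\end{proposition}

\begin{proof}
By Proposition \ref{P:bound}, $N$ is bounded along a sequence $s_n\to+\infty$. By \eqref{transport}, $w(s_n,\eta+s_n)\to G(\eta)$ for almost all $\eta$. Thus $G\in L^2(\R)$, by \eqref{parity} and Fatou's lemma. The assertions on $v_L$ follow from its definition and from the formulas
$$(\partial_y\mp\partial_t)v_L(t,y)=G(\pm y-t).$$

By \eqref{transport} with $s=0$,
$$(\partial_y-\partial_t)h(t,y)=w(t,y)-G(y-t)=\int_t^\infty F(\tau,y-t+\tau)\,d\tau,$$
which is \eqref{outgoing}. Let $e(\sigma)=w(0,-\sigma)-G(-\sigma)$. This function is in $L^2(\R)$, and it is bounded by \eqref{F_bound} and the definition of $G$. By \eqref{parity}, \eqref{transport} and the oddness of $F$,
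$$(\partial_y+\partial_t)h(t,y)=w(t,-y)-G(-y-t)=e(y+t)+\int_0^tF(\tau,y+t-\tau)\,d\tau,$$
which is \eqref{incoming}.
\end{proof}

\subsection{Proof of the soliton resolution}
We now prove Theorem \ref{T:main}. The statement for negative times follows from the one for positive times by considering $u(-t)$. In view of the reduction of Section \ref{S:prelim}, it remains to show that $\vec h(t)$ converges in $\XXX$, as $t\to+\infty$, to a pair $(q,0)$ with $-q''=f(y,q)$.

\medskip

\emph{Step 1: convergence along subsequences.}
Let $t_n\to+\infty$. By \eqref{F_bound}, \eqref{outgoing} and \eqref{incoming}, both first derivatives of $h$ are bounded on $[0,\infty)^2$. Moreover $h(t,0)=0$. By the Arzel\`a--Ascoli theorem, after extraction, $h(t_n+t,y)$ converges locally uniformly on $\R\times[0,\infty)$ to a continuous function $V$ with $V(t,0)=0$. By Proposition \ref{P:radiation}, $v(t_n+t,y)\to V(t,y)$ at every point. In particular $|V(t,y)|\lesssim\jb{y}^{1/2}$, by \eqref{bound}.

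Fix $t\in\R$ and write \eqref{outgoing} and \eqref{incoming} at time $t_n+t$. By \eqref{F_bound} and dominated convergence, the two integrals converge for each $y>0$ to
$$I_\pm(t,y)=\int_y^\infty f\big(\eta,V(t\pm(\eta-y),\eta)\big)\,d\eta.$$
They are bounded by $C\jb{y}^{\frac32-m}$, which belongs to $L^2(0,\infty)$ because $m>2$. Also $\|e(\cdot+t_n+t)\|\to0$. A second application of dominated convergence gives
\begin{equation}
\label{strong}
(\partial_y\mp\partial_t)h(t_n+t)\longrightarrow I_\pm(t)\quad\text{in }L^2(0,\infty).
\end{equation}
The left-hand sides are uniformly bounded, so this convergence also holds in the sense of distributions on $\R\times(0,\infty)$. Hence $V$ satisfies \eqref{nonradiative}, and by Proposition \ref{P:rigidity}, $V(t,y)=q(y)$ for some function $q$. Then \eqref{nonradiative} becomes
$$q'(y)=I_+(t,y)=I_-(t,y)=\int_y^\infty f(\eta,q(\eta))\,d\eta.$$
Extending $q$ to an odd function, we have $(q,0)\in\XXX$ and $-q''=f(y,q)$. Finally, \eqref{strong} at $t=0$ says that
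\begin{equation}
\label{sequential}
\vec h(t_n)\longrightarrow(q,0)\quad\text{in }\XXX.
\end{equation}

\medskip

\emph{Step 2: uniqueness of the limit.}
By \eqref{sequential} and Proposition \ref{P:radiation},
$$N(t_n)=\|\vec h(t_n)+\vec v_L(t_n)\|_{\XXX}^2\longrightarrow\|q'\|^2+\frac12\|G\|_{L^2(\R)}^2.$$
By \eqref{bound}, the integrand of $P(v(t_n))$ is at most $C\jb{y}^{1-m}$, so $P(v(t_n))\to P(q)$ by dominated convergence. Conservation of energy gives
$$\EEE(q,0)=E_0-\frac14\|G\|_{L^2(\R)}^2.$$
The right-hand side does not depend on the sequence $(t_n)_n$. By Lemma \ref{L:Pohozaev}, neither does the set $\{(q,0),(-q,0)\}$. Step 1 therefore shows that the distance in $\XXX$ from $\vec h(t)$ to this set tends to $0$ as $t\to+\infty$. The set has at most two elements and $t\mapsto\vec h(t)$ is continuous, so $\vec h(t)$ converges to one of them. Changing the sign of $q$ if necessary, we obtain Theorem \ref{T:main} with
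$$Q(x)=\frac{q(|x|-1)}{|x|},\qquad u_L(t,x)=\frac{v_L(t,|x|-1)}{|x|}.$$
\qed

\end{document}
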